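\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathrm V}
\newcommand{\m}{\mathfrak m}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Sylow subgroups and Sehgal's Problem]{The abelian Sylow subgroups which force a positive solution to Sehgal's Problem}
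\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sehgal's Problem asks whether a torsion unit of $\Z G$ which is trivial modulo a nilpotent normal subgroup $N$ of the finite group $G$ is conjugate in $\Q G$ to an element of $G$. Margolis and del R\'io gave a positive answer when $N$ has exactly two non-cyclic Sylow subgroups and one of them is $C_p\times C_p$ with $p\le5$. We determine all the abelian $p$-groups which can replace $C_p\times C_p$ in this theorem. There are infinitely many for each of the primes $2$, $3$ and $5$, and none for any $p\ge7$. In contrast, we show that every non-abelian metacyclic $p$-group of odd order can be used, with no bound on $p$.
\end{abstract}

\maketitle

\section{Introduction}

For a long time the torsion units of the integral group ring of a finite group $G$ were expected to obey the following statement.\medskip

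\textbf{Zassenhaus Conjecture:} Up to sign, every torsion unit of $\Z G$ is conjugate in $\Q G$ to an element of $G$.\medskip

This holds for nilpotent groups \cite{Weiss} and for cyclic-by-abelian groups \cite{CMR}, but Eisele and Margolis disproved it \cite{EM}. Their units lie in the group $\V(\Z G,N)$ of units with image $1$ in $\Z(G/N)$, for an abelian normal subgroup $N$. So they also show that the answer to the next question depends on $N$.\medskip

\textbf{Sehgal's Problem:} \cite[Problem~35]{Sehgal} If $N$ is a nilpotent normal subgroup of $G$, is every torsion element of $\V(\Z G,N)$ conjugate in $\Q G$ to an element of $G$?\medskip

As in \cite{Alg}, the problem has a \emph{positive solution for $N$} if the answer is yes for all finite groups $G$ containing $N$ as a normal subgroup. By work of Cliff and Weiss and of Hertweck, this happens when $N$ has at most one non-cyclic Sylow subgroup (see \cite{Ineq}). Let us call a finite $p$-group $P$ \emph{admissible} if Sehgal's Problem has a positive solution for $P\times B$ whenever $B$ is a nilpotent $p'$-group with at most one non-cyclic Sylow subgroup. Cyclic groups are thus admissible. Margolis and del R\'io proved that $C_p\times C_p$ is admissible for $p\le5$ \cite[Theorem~1.1]{Alg}. By \cite{EM} it is not admissible for $p=7$, for $p=19$ and for infinitely many other primes. We know of no other published classification results on this property. Our first theorem decides it for all abelian groups.

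\begin{theorem}\label{Main}
A non-cyclic finite abelian $p$-group is admissible if and only if it is isomorphic to one of the following groups:
\begin{enumerate}
\item $C_p\times C_p$ with $p\le5$;
\item $C_{p^a}\times C_{p^b}$ with $p\in\{3,5\}$ and $a>b$;
\item $C_4\times C_2$, $C_8\times C_4$, or $C_{2^a}\times C_{2^b}$ with $a\ge b+2$;
\item $C_{2^a}\times C_2\times C_2$.
\end{enumerate}
If $P$ is any other non-cyclic finite abelian $p$-group and $q\ne p$ is any prime, then Sehgal's Problem has a negative solution for $P\times Q$, for some elementary abelian $q$-group $Q$.
\end{theorem}

In particular the theorem of Margolis and del R\'io fails for every $p\ge7$. The restriction on the prime disappears for non-abelian groups.

\begin{theorem}\label{Metacyclic}
For every odd prime $p$, all non-abelian metacyclic $p$-groups are admissible.
\end{theorem}

In Section~\ref{SecIneq} we translate admissibility into a question on the integral solutions of the Cliff--Weiss inequalities, as was done in \cite{Alg}. The positive statements follow from Propositions~\ref{Odd}, \ref{Even} and \ref{EvenList}. The idea of bounding a partial augmentation by adding up inequalities comes from \cite[Section~5]{Ineq}. Here we regard an orbit as a curve in the plane over $\Z/p^k$ and add up only the inequalities of its tangent lines, which gives bounds independent of $k$. The negative statements are proved in Section~\ref{SecCounter}. There we adapt the local-global method of \cite{CW,EM} to turn solutions into units, and then list the solutions needed. All of them can be checked by hand.

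\section{The inequalities}\label{SecIneq}

\subsection{Notation and preliminaries}

We write $|g|$ for the order of an element, $\Z_p$ for the $p$-adic integers, and $N_p$ and $N_{p'}$ for the Sylow $p$-subgroup and the Hall $p'$-subgroup of a nilpotent group $N$. If $\mu$ is a function on a finite set and $Y$ is a subset, then $\mu(Y)=\sum_{y\in Y}\mu(y)$. For a character $\psi$, let $m(\psi,x,\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $x$ in a representation affording $\psi$. A \emph{hyperplane} of a finite abelian group is a coset of a subgroup with cyclic quotient, that is, a non-empty fibre of a linear character. Abelian $p$-groups are written additively, and $\Omega$ denotes the subgroup $\{y:py=0\}$.

The partial augmentation $\varepsilon_g(u)$ of $u\in\Z G$ is the sum of its coefficients over the class $g^G$. We need three known facts. The first is due to Hertweck (see \cite[Theorem~2.1]{Ineq}), the second is \cite[Theorem~2.5]{MRSW}, and the third is \cite[Theorem~3.4]{Ineq}, which rests on \cite[Theorem~3.3]{CW}.

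\begin{proposition}\label{Facts}
Let $N$ be a nilpotent normal subgroup of $G$, let $u$ be a torsion element of $\V(\Z G,N)$ and put $\mu_u(g)=\varepsilon_g(u)/|g^G|$.
\begin{enumerate}
\item The support of $\mu_u$ lies in $N$, and for each prime $p$ the $p$-parts of its elements are conjugate in $G$.
\item $u$ is conjugate in $\Q G$ to an element of $G$ if and only if no power of $u$ has a negative partial augmentation.
\item If $q$ is a prime, $y\in N_q$, $\psi$ is a character of $N_{q'}$ and $\zeta$ is a root of unity, then $\sum_{n\in N_{q'}}\mu_u(ny)\,m(\psi,n,\zeta)\ge0$.
\end{enumerate}
\end{proposition}

\subsection{Solutions}

The following is a variant of \cite[Definition~2.2]{Alg}.

\begin{definition}
Let $K$ be a finite group acting on a $p$-group $P$ by automorphisms which include the inner ones. A \emph{$K$-solution}, or just a \emph{solution}, is a $K$-invariant function $\mu:P\to\Q$ such that
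\begin{enumerate}[(I)]
\item $\mu(O)\in\Z$ for every $K$-orbit $O$, and $\mu(P)\le1$;
\item $\sum_{x\in P}\mu(x)\,m(\psi,x,\zeta)\ge0$ for all characters $\psi$ and roots of unity $\zeta$.
\end{enumerate}
It is \emph{trivial} if it has no negative value. It is \emph{exceptional} if it is non-trivial and its support lies in one orbit of $\Aut(P)$.
\end{definition}

\begin{remarks}\label{Rems}
(1) We have $\mu(P)\in\{0,1\}$, so a trivial solution is supported on at most one $K$-orbit. If $\mu(P)=0$ then summing over $\zeta$ shows that equality holds throughout (II), whence $\mu=0$.

(2) If $P$ is abelian then (II) says that $\mu(C)\ge0$ for every hyperplane $C$. Thus cyclic groups have only trivial solutions. A solution restricts to a solution on any $K$-invariant subgroup containing its support. Summing over the cosets of a $K$-invariant subgroup gives a solution on the quotient. Averaging over a larger group $K'$ gives a $K'$-solution.

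(3) Suppose that $P$ is abelian of rank $2$ and that $\mu$ vanishes on $pP$. Choose an epimorphism $\pi:\tilde P=(\Z/p^k)^2\to P$, with kernel $M$. Let $\tilde K$ consist of the automorphisms of $\tilde P$ which preserve $M$ and act on $P$ as an element of $K$. Every element of $K$ lifts, and the kernel of the action of $\tilde K$ on $P$ is a $p$-group which is transitive on each coset of $M$ outside $p\tilde P$. Since $\pi$ maps hyperplanes onto hyperplanes, $\mu\circ\pi/|M|$ is a $\tilde K$-solution.
\end{remarks}

\begin{proposition}\label{Criterion}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item If $P$ has no exceptional solution then it is admissible.
\item If $P$ is abelian and has an exceptional solution then, for each prime $q\ne p$, Sehgal's Problem has a negative solution for $P\times Q$ with $Q$ some non-cyclic elementary abelian $q$-group.
\end{enumerate}
\end{proposition}

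\begin{proof}
Part (2) is proved in Subsection~\ref{General}, independently of Section~\ref{SecPositive}.

For (1), let $N=P\times C\times N_q$ with $C$ a cyclic Hall subgroup, and let $G$ and $u$ be as in Proposition~\ref{Facts}. For $w=cy\in C\times N_q$ put $\mu_w(x)=|w^G|\mu_u(xw)$, where $x\in P$. The sum of $\mu_w$ over the $C_G(w)$-orbit of $x$ is $\varepsilon_{xw}(u)$. Let $\theta$ be a faithful linear character of $C$ and let $\zeta$ have $p$-power order. Proposition~\ref{Facts}(3), applied to $\psi\otimes\theta$ and $\zeta\theta(c)$, gives (II) for $\mu_w$. So the integers $\mu_w(P)$ are non-negative, and they add up to $1$ as $w$ runs over representatives of the $G$-classes. Hence $\mu_w$ is a $C_G(w)$-solution. By Proposition~\ref{Facts}(1) and the hypothesis it is trivial. The same applies to the powers of $u$, and Proposition~\ref{Facts}(2) finishes the proof.
\end{proof}

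\begin{lemma}\label{Eight}
Let $\mu$ be a $K$-solution on an abelian group $P$. Let $B$ be a $K$-invariant subgroup such that $\mu(y+C)\ge0$ for all $y\in P$ and all hyperplanes $C$ of $B$. If each coset of $B$ contains at most $8$ points of the support, then $\mu$ is trivial. In particular, solutions supported on at most $8$ points are trivial.
\end{lemma}

\begin{proof}
Take a coset of $B$ with $n$ conjugates under $K$, and let $f$ be the restriction of $n\mu$ to it. The sum $s$ of the values of $f$ is $0$ or $1$. By hypothesis $|\sum f(y)\lambda(y)|\le s$ for every linear character $\lambda$, so $\sum f(y)^2\le s^2$ by Parseval's identity. If $f$ has a negative value then $s=1$, and $\sum|f(y)|\ge3$ by (I). The Cauchy--Schwarz inequality now gives $9\le8$.
\end{proof}

\begin{lemma}\label{Descent}
Let $P=(\Z/p^k)^2$ with $k\ge2$, and let $\mu$ be a $K$-solution which vanishes on $pP$ and satisfies $\mu(y+\Omega)\ge0$ for all $y$. For $x\notin pP$ put $Z=\GEN{p^{k-1}x}$ and let $K'$ be the stabilizer of $\GEN x+pP$. Then $\mu'(y+Z)=[K:K']\mu(y+Z)$ defines a $K'$-solution on
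$$P'=(\GEN x+pP)/Z\cong(\Z/p^{k-1})^2,$$
which vanishes on the $K'$-invariant maximal subgroup $pP/Z$.
\end{lemma}

\begin{proof}
Distinct conjugates of $\GEN x+pP$ meet in $pP$, and $\mu$ is non-negative on cosets of $pP$. This gives (I). Every hyperplane of $P'$ is a union of cosets of a cyclic subgroup $C/Z$ of order $p^{k-1}$. If $C\not\le pP$ then $C$ is cyclic of order $p^k$, so its cosets are hyperplanes of $P$. Otherwise $C$ is not cyclic and contains $\Omega$. This gives (II).
\end{proof}

\section{Applications of the inequalities to groups of small rank}\label{SecPositive}

\subsection{Odd primes}

\begin{proposition}\label{Odd}
Let $p$ be odd, let $P$ be an abelian $p$-group of rank at most $2$, and let $\mu$ be a $K$-solution which vanishes on a $K$-invariant maximal subgroup $P_1$. If $p\le5$, or if the $p'$-part of $|K|$ is less than $p$, then $\mu$ is trivial.
\end{proposition}

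\begin{proof}
By Remarks~\ref{Rems} we may assume that $P=(\Z/p^k)^2$ and $K\le\Aut(P)$. We use induction on $k$. Suppose that $\mu(x)<0$ and put $O=Kx$.

Let $k=1$. For $p\le5$ we contradict \cite[Theorem~1.1]{Alg}, by Proposition~\ref{Criterion}(2). For $p>5$, adding the inequalities of the $p+1$ lines through $x$ gives $p\mu(x)+1\ge0$. So $|O|\ge p$, and $p$ divides $|K|$. An element of order $p$ is a transvection with axis $P_1$. Hence $O$ contains the hyperplane $x+P_1$, which is absurd.

Let $k\ge2$ and $Z=\GEN{p^{k-1}x}$. By induction $\mu(y+\Omega)\ge0$ for all $y$. By Lemma~\ref{Descent} and induction, the average $\mu^+$ of $\mu$ over the scalars $1+p^{k-1}\Z$ is non-negative. Consequently
\begin{equation}\label{Scalar}
rO\cap O=\emptyset\quad\text{for all scalars }r\ne1\text{ with }r\equiv1\bmod p.
\end{equation}
Bars denote images in $P/pP$ and in its automorphism group. The \emph{direction} of $y\ne0$ is the subgroup of order $p$ of $\GEN y$.

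\emph{Step 1: Arcs.} Let $K_1$ be the kernel of $K\to\bar K$. We call the $K_1$-orbits in $O$ \emph{arcs}. Let $n$ be their number and let $A=K_1x$. An element $g\in K_1$ is induced by $\exp(\alpha)$ for some $\alpha\in pM_2(\Z_p)$. Put $\m=p\Z_p+\alpha\Z_p$. The Cayley--Hamilton Theorem gives $\alpha\m\subseteq p\m$. As $p$ is odd, $\alpha^{j-1}/j!\in\m$ for $j\ge2$, and so
\begin{equation}\label{Exp}
g^s=1+s\alpha(1+sm_s)\quad\text{with }m_s\in\m\qquad(s\in\Z).
\end{equation}
Thus $g^sx-x$ has the same order and direction as $s\alpha x$. If $gx\ne x$ and $W$ is the direction of $gx-x$, it follows that $x+W\subseteq A$. Now $A\cap(x+\Omega)$ is a coset of a subgroup, because $K_1$ centralizes $\Omega$, and this subgroup does not contain $Z$. So $W\ne Z$, and $W$ does not depend on $g$.

Fix $g$ such that $v=\alpha x$ has the largest possible order $p^e$. The non-zero differences of points of $A$ have direction $W$ and order at most $p^e$. Hence $A$ embeds in a coset of the subgroup of order $p^e$ of $P/\GEN x$, and $A=\GEN gx$ has exactly $p^e$ points. By \eqref{Scalar} the sets $rA$ with $r\equiv1\bmod p^{k-e}$ partition $x+p^{k-e}P$, and only $A$ meets $O$. So distinct arcs lie in distinct cosets of $p^{k-e}P$.

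Put $J=\GEN{v,\alpha v}$, $p^d=[J:\GEN v]$ and $i=\lfloor d/2\rfloor$. Then $d<e$ unless $d=e=0$. Comparing orders gives $p^d\m v\subseteq\GEN{p^{d+1}v}$.

\emph{Step 2: Tangent lines.} Put $T=x+\GEN{p^iv}$. Let $\mathcal L$ be the set of cyclic subgroups of order $p^k$ which contain $p^iv$ but not $Z$. (The second condition follows from the first if $e\ge1$.) For $y\notin T$ let $\phi(y)$ be the proportion of $L\in\mathcal L$ with $y\in x+L$, and put $\phi=0$ on $T$. Then
$$\phi(y)=p^{-j}\quad\text{if }|y-x|=p^{e-i+j}\text{ with }j\ge1,\quad p^iv\in\GEN{y-x},\quad Z\not\le\GEN{y-x},$$
and $\phi(y)=0$ otherwise. So $\phi$ is invariant under translation by $Z$ and under the scalars $1+p^{k-1}\Z$. For $z\in Z$, averaging the inequalities $\mu(x+z+L)\ge0$ yields
$$\mu(T+z)+\sum_y\mu^+(y)\phi(y)\ge0.$$
Write each arc as $hA$, with one fixed $h\in K$ per arc, and put
$$\Psi(y)=\sum_{s=0}^{p^{d-i}-1}\phi(g^{-s}y),\qquad\Phi(y)=\sum_h\Psi(h^{-1}y).$$

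\emph{Step 3: $\Phi(y)\ge1$ for some $y\notin P_1$.} Suppose not. As $\mu^+$ is non-negative and $K$-invariant with total sum $1$, we get
\begin{equation}\label{Target}
np^{d-i}\mu(T+z)>-1\qquad(z\in Z).
\end{equation}
If $d=2i$ then $\GEN{g^{p^i}}x=T$ by \eqref{Exp}. So $np^i\mu(T)=\mu(O)\le-1$, a contradiction.

Let $d=2i+1$ and $M=\GEN{p^{i+1}v}$. Then $M$ contains $W$ and $p^dJ$, and $p^{2i}\alpha v$ is congruent modulo $M$ to a generator $z$ of $Z$. By \eqref{Exp}, the element $g^{p^i}$ preserves $M$, and modulo $M$ it maps $p^iv$ to $p^iv+z$ and $x$ into $x+p^iv+Z$. The orbit $\GEN{g^{p^i}}x$ has $p|M|$ points. It is therefore the union of the cosets $x+sp^iv+\kappa(s)z+M$ with $s\in\F_p$, for a quadratic polynomial $\kappa$.

Let $f(t)=\mu(K(x+tz))$ for $t\in\F_p$. These $p$ orbits are distinct scalar multiples of $O$, and $\sum_tf(t)\le1$ because $\mu^+\ge0$. The left side of \eqref{Target} for $tz$ is the integer $\sum_sf(t-\kappa(s))$, which is thus non-negative. Hence
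$$0\le\sum_{s,s'}f(\kappa(s')-\kappa(s))=pf(0)+(p-1)\sum_tf(t)\le-1,$$
again a contradiction.

\emph{Step 4: The contribution of one arc.} We claim that
\begin{equation}\label{Convex}
\text{if }\phi(y)\phi(g^{-s}y)\ne0\text{ and }|y-x|>|sv|,\text{ then }p^{d-i}\text{ divides }s.
\end{equation}
Suppose that $s$ has $p$-adic valuation $t<d-i$. Write $p^iv=b(y-x)$ with $b\in\Z$. The assumption on the orders means that $p^{i+1}$ divides $bs$. It also gives $|y-g^sx|=|y-x|$, so $b(y-g^sx)$ generates $\GEN{g^sp^iv}$. By \eqref{Exp}, modulo $\GEN v+p^{i+t+1}J$ we have $b(y-g^sx)\equiv0$, while $g^sp^iv\equiv p^is\alpha v\not\equiv0$. This proves \eqref{Convex}.

If $|y-x|=p^{e+j}$ with $j\ge1$, then by \eqref{Convex} at most one term of $\Psi(y)$ is non-zero, so $\Psi(y)\le p^{-i-j}$. If $|y-x|\le p^e$, the non-zero terms equal $p^{-j}$ with $1\le j\le i$. For fixed $j$ the corresponding elements $p^{e-i+j-1}(y-g^sx)$ lie in $W\setminus\{0\}$, and they are distinct by \eqref{Convex}. So in this case $\Psi(y)\le\sum_{j=1}^i(p-1)p^{-j}=1-p^{-i}$.

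Fix $y$ as in Step 3. Say that the arc $hA$ \emph{sees $y$ with weight $p^{-j}$} if $\Psi(h^{-1}y)\ne0$ and $|y-hx|=p^{e+j}$ with $j\ge1$. Let $\Sigma$ be the sum of these weights. At most one arc has $|y-hx|\le p^e$. Hence $1\le\Phi(y)\le1-p^{-i}+p^{-i}\Sigma$, that is, $\Sigma\ge1$.

\emph{Step 5: Counting arcs.} Let $c$ be the number of arcs in $x+pP$. It is at most the order of the stabilizer of $\bar x$ in $\bar K$, which divides $p-1$. Call an arc \emph{near} if it lies in $y+pP$ and \emph{far} otherwise. The near arcs contribute at most $c/p$ to $\Sigma$. A far arc $hA$ which sees $y$ has weight $p^{e-k}$, and $h\bar x\notin\GEN{\bar y}$.

The group $\bar K$ is triangular. If $p$ divides $|\bar K|$ then all its orbits outside $\bar P_1$ have the same length. Otherwise $\bar K$ is diagonalizable, $|\bar K|\le(p-1)^2$, and the points outside $\bar P_1$ with non-trivial stabilizer lie on one invariant line through $0$.

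If $e\ge1$, all the sets $x+L$ with $L\in\mathcal L$ reduce to the same line $\ell$, and $0\notin\ell$. By double counting, the number of far arcs which see $y$ is then at most
\begin{equation}\label{Flags}
c\,\frac{|\bar K\bar x|}{|\bar K\bar y|}\,\bigl|\bar K\bar y\cap(\ell\setminus\{\bar x\})\bigr|.
\end{equation}
This is at most $c(p-1)$. Indeed, if the fraction exceeds $1$ then $\bar K\bar y$ lies on a line through $0$, so the last factor is at most $1$, and the fraction is at most $p-1$. If $e=k-1$ then $c=1$ and no near arc sees $y$, so $\Sigma\le(p-1)/p$. Therefore $e\le k-2$.

Suppose that $p$ does not divide $|\bar K|$. The far arcs contribute at most $(p-1)^2/p^2$, so $\Sigma<1$ if $c=1$. If $c>1$ then $\bar K\bar x$ lies on a line through $0$, so near and far arcs cannot both see $y$. Again $\Sigma<1$.

So $K$ contains an element $\tau$ with $\bar\tau$ of order $p$. Then $O$ generates $P$, and hence $K_1$ acts trivially on $P/p^2P$. For $p\ge5$ this contradicts $\tau^p\equiv1+p(\tau-1)\bmod p^2$. Thus $p=3$, and at most $4c$ far arcs see $y$. From $1\le\Sigma\le c/3+4c\cdot3^{e-k}$ we obtain $c=2$ and $e=k-2$.

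\emph{Step 6: The remaining case.} Now $n=|\bar K|$, and every point outside $\bar P_1$ has a stabilizer of order $2$ in $\bar K$. So for $x'\notin P_1$ the stabilizer of $x'+3P$ acts on $(x'+3P)/3P_1$ by translations of order at most $2$, that is, trivially. We claim:
\begin{equation}\label{Three}
\text{if }w\in P_1\setminus3P,\text{ no $K$-orbit meets all three of }x+3P_1,\ x\pm w+3P_1.
\end{equation}
Otherwise $\tau$ permutes these cosets cyclically, so $(1+\tau+\tau^2)x\in3x+3P_1$. On the other hand $1+\tau+\tau^2=3\gamma$ for some matrix $\gamma$, and $\tau^3\equiv1\bmod9$ gives $(\tau-1)\gamma\equiv0\bmod3$. So $\gamma x\in P_1$ and $3x\in3P_1$, which is false.

Suppose that $e\ge2$. Then $e-i\ge2$, so all $L\in\mathcal L$ have the same image in $P/9P$, generated by $w$ say. For each of the points $\bar x,\bar x\pm\bar w$, at most two elements of $\bar K$ map $\bar y$ to it. The corresponding arcs contribute at most $2/3$, $2/9$ and $2/9$ to $\Sigma$. So $Ky$ must meet $x+\GEN w+9P$ above all three points. Then $w\in P_1$, contradicting \eqref{Three}.

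So $e\le1$. If $e=1$ and $W\ne9P_1$, then $\ell$ meets $\bar P_1$, and \eqref{Flags} gives $\Sigma\le8/9$. Hence $M=\GEN v$ is $0$ if $e=0$ and $9P_1$ if $e=1$. The arcs are cosets of $M$, so $K_1$ acts trivially on $P/M$, and $F=|\bar K|\mu$ takes integer values on cosets of $M$. Put $B=\{w:3w\in M\}$, which is $3P$ or $3P_1$ respectively. Then $F$ is non-negative on cosets of $B$ and at most $2$ on cosets of $3P$.

Apart from $M+Z$, there are three subgroups $M'$ strictly between $M$ and $B$. They are cyclic of order $3^{k-1}$. Since $F(x+M+Z)\ge0$,
\begin{equation}\label{Box}
\sum_{M'}F(x+M')\le3F(x+M)+F(x+B)\le F(x+B)-3<0.
\end{equation}
Let $M'=\GEN{3w}$ satisfy $F(x+M')<0$. The three cyclic subgroups of order $3^k$ containing $M'$ give
$$3F(x+M')+F(x+w+B)+F(x-w+B)\ge0.$$
So $F(x+M')=-1$ and $F(x\pm w+B)>0$. In particular $w\in P_1$.

If $e=0$ then $M'=3P_1$, and $x+M'$ has $|\bar K|/2$ conjugates. So $F(x+M')$ is even, a contradiction. If $e=1$, the cosets of $B$ with $F>0$ form one $K$-orbit, so $F(x+B)=0$ by \eqref{Three}. By \eqref{Box}, all three $M'$ have $F(x+M')=-1$. Choosing their elements $w$ congruent modulo $3P$, we get three distinct cosets $x+w+B$ with $F\ge1$ inside one coset of $3P$. This is the final contradiction.
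\end{proof}

\begin{corollary}\label{OddCor}
Let $p$ be odd and let $S$ act on an abelian $p$-group $P$ of rank at most $2$, stabilizing a maximal subgroup $P_1$. Assume that $p\le5$ or that the $p'$-part of $|S|$ is less than $p$. Then for $K\le S$ every $K$-solution supported on one $S$-orbit $X$ is trivial. In particular the groups in Theorem~\ref{Main}(2) are admissible.
\end{corollary}

\begin{proof}
We may assume $X\ne\{0\}$. The series $P\ge P_1\ge pP\ge pP_1\ge\cdots$ is $S$-invariant, with factors of order at most $p$. So $\GEN X$ has an $S$-invariant maximal subgroup, which cannot meet $X$. Apply Proposition~\ref{Odd} to $\GEN X$. For the last statement let $P_1$ consist of the elements of order less than $p^a$, and use Proposition~\ref{Criterion}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Metacyclic}]
Let $P$ be such a group, $P'$ its derived subgroup and $P_j=P^{p^j}$. The group $P$ is regular. So $P_j$ consists of $p^j$-th powers, $[P_j,P]=(P')^{p^j}$, and $[w^{p^j},y^{p^l}]=1$ if and only if $[w,y]^{p^{j+l}}=1$ \cite[III.10]{Huppert}. It is also powerful, so the $p^j$-th power map is an epimorphism from $V=P/P_1\cong\F_p^2$ onto $P_j/P_{j+1}$ \cite[Lemma~2.4]{DDMS}.

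The group $S=\Aut(P)$ acts on $P'/(P')^p$ through its determinant on $V$. As $P'$ is cyclic and non-trivial, this quotient embeds in some $P_j/P_{j+1}$. So the composition factors of $V$ are the determinant and the trivial module. Hence $S$ stabilizes a maximal subgroup of each $P_j\ne1$, and the $p'$-part of $|S|$ divides $p-1$.

Let $\mu$ be a solution supported on an $S$-orbit $X\ne\{1\}$, say $X\subseteq P_j\setminus P_{j+1}$. Each $x\in X$ is $w^{p^j}$ for some $w\notin P_1$. Choose $y$ with $P=\GEN{w,y}$, so that $P'=\GEN{[w,y]}$. Then $x$ has $|(P')^{p^j}|$ conjugates under $\GEN y$, and so $x^P=x[P_j,P]$. Thus $\mu$ is constant on the cosets of $[P_j,P]$.

A linear character $\lambda$ of $P_j/[P_j,P]$ induces a character of $P$ whose restriction to $P_j$ is a multiple of $\lambda$. So summing $\mu$ over cosets gives a solution on this abelian group of rank at most $2$. It is trivial by Corollary~\ref{OddCor}, and hence so is $\mu$. Now apply Proposition~\ref{Criterion}(1).
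\end{proof}

\subsection{The prime $2$}

We write $\nu$ for the $2$-adic valuation.

\begin{lemma}\label{Core}
Let $P=\Z/2^k\times\Z/2^{k-2}$ with $k\ge3$ and let $z=(2^{k-1},0)$. Let $\mu$ be a $K$-solution supported on the elements of order $2^k$, with $\mu(y)+\mu(y+z)\ge0$ for all $y$. Then $\mu$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $\mu(x)<0$. After applying an automorphism, $x=(1,0)$. Let $Y=\{y:y_1\equiv1\bmod4\}$. Replace $K$ by the stabilizer of $Y$, and $\mu$ by its restriction to $Y$ multiplied by the index of this stabilizer. Condition (I) is preserved, and we will use (II) only for hyperplanes inside $Y$. Finally, replace $K$ by the group of all matrices
$$h=\begin{pmatrix}a_h&b_h\\c_h&d_h\end{pmatrix}\in\GL_2(\Z_2),\qquad a_h\equiv1,\ b_h\equiv0\bmod4,$$
which induce one of its elements. Put $O=Kx$.

The \emph{slope} $y_2/y_1$ determines $y\in Y$ up to a scalar $r\equiv1\bmod4$. The group $K$ preserves congruences between slopes. As $x+z\notin O$, distinct points of $O$ have distinct slopes.

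Let $K^+$ be the subgroup defined by $d_h\equiv1\bmod4$. Choose $g\in K^+$ with $t=\nu(c_g)$ minimal, and put $e=k-2-t\ge0$. The off-diagonal entries of $g^s$ are $U_sb_g$ and $U_sc_g$, where $U_s\equiv s\bmod2$ and $U_{2s}=U_s\tr(g^s)$. So $\nu(U_s)=\nu(s)$. It follows that $A=K^+x=\GEN gx$ has $2^e$ points, whose slopes are all the multiples of $2^t$.

The element $g_0=g^{2^e}$ fixes $x$ and has $\nu(c_{g_0})=k-2$. Conjugating by a suitable $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ with $\beta\in4\Z_2$, we may assume $a_{g_0}=1$. Put $\gamma=\nu(b_gc_g)\ge t+2$, possibly infinite. Then
\begin{equation}\label{Val}
\nu(a_{g^s}-1)\ge\gamma+2e\ge k\ \text{ if }\nu(s)\ge e,\qquad
\nu(a_{g^s}-1)=\gamma+2\nu(s)-1\ \text{ if }\nu(s)<e.
\end{equation}
The first part holds because $a_h\equiv1\bmod b_{g_0}c_{g_0}$ for $h\in\GEN{g_0}$. The second follows by downward induction on $\nu(s)$ from
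\begin{equation}\label{Square}
a_{h^2}-1=(a_h^2-1)+b_hc_h.
\end{equation}

Let $i\ge0$ be minimal with $\gamma+2i\ge k$, so that $i\le e$. By \eqref{Val},
$$T=\GEN{g^{2^i}}x=x+\GEN{(2^{k-1}\epsilon,2^{t+i})},$$
where $\epsilon=1$ if $i<e$ and $\gamma+2i=k$, and $\epsilon=0$ otherwise. Let $\mathcal B$ be the set of $\beta\in4\Z/2^k\Z$ for which the hyperplane $y_1+\beta y_2=1$ contains $T$. It is a coset of $2^{k-t-i}\Z$. If $i\ge1$, then $\gamma+2i-1\le k$ and
\begin{equation}\label{Beta}
\nu(\beta)+t\ge\gamma+i-1\qquad(\beta\in\mathcal B).
\end{equation}
For $y\notin T$ let $\phi(y)$ be the proportion of these hyperplanes which contain $y$, and put $\phi=0$ on $T$. If $\phi(y)\ne0$ then $\nu(y_2)=t+i-j$ with $j\ge1$, and $\phi(y)=\phi(y+z)=2^{-j}$. Put $\Psi(y)=\sum_{s=0}^{2^i-1}\phi(g^sy)$.

We have $\mu(T)+\sum_y\mu(y)\phi(y)\ge0$ and $\mu(T)\le-|T|/|O|$. In the sum we may replace $\mu(y)$ by the non-negative invariant function $(\mu(y)+\mu(y+z))/2$. So there is $y\in Y$ such that
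$$\Psi(y)\ge1\ \text{ if }O=A,\qquad\Psi(y)+\Psi(\rho y)\ge1\ \text{ if }O=A\cup\rho A\ne A.$$

Next we show that $\Psi\le1/2$ on $Y$. If $\nu(y_2)=t-j$ with $j\ge1$, then clearly $\Psi(y)\le2^{-j}$. Otherwise we call $y$ \emph{inner}, and $y\in rA$ for a scalar $r$. If $\phi(rg^sx)\ne0$ then $\nu(s)<i$, and $r(a_{g^s}+\beta c_{g^s})\equiv1\bmod2^k$ for some $\beta\in\mathcal B$. By \eqref{Val} and \eqref{Beta} this forces $\nu(r-1)=\gamma+2\nu(s)-1$. So only one value $j=i-\nu(s)$ occurs, for at most $2^{j-1}$ terms of $\Psi(y)$. Thus $\Psi(y)\le1/2$, and if $\Psi(y)\ne0$ then $i\ge1$ and $\nu(r-1)\ge\gamma-1$.

It follows that $O\ne A$ and $\Psi(y)=\Psi(\rho y)=1/2$. Since $\rho x\notin A$, the element $\rho$ moves the class of slopes $0\bmod2^t$, and hence also the class $2^{t-1}\bmod2^t$ if $t\ge1$. So exactly one of $y$ and $\rho y$ is inner. With $r$ as above, the other is $r\sigma x$, where $\sigma\notin K^+$ and $\nu(c_\sigma)=t-1$. Moreover $i\ge1$, and every term of $\Psi(r\sigma x)$ is non-zero.

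Let $h\in\{\sigma,g\sigma\}$. From $\phi(rhx)\ne0$ and \eqref{Beta} we get $\nu(a_h-1)\ge\gamma-1$. As $c_{h^2}=c_h(a_h+d_h)$ is divisible by $2^{t+1}$, we have $h^2x=g^sx$ with $s$ even. So $\nu(a_{h^2}-1)>\gamma$. By \eqref{Square}, $\nu(b_hc_h)\ge\gamma$, that is, $\nu(b_h)>\nu(b_g)$. This contradicts $b_{g\sigma}=a_gb_\sigma+b_gd_\sigma$.
\end{proof}

\begin{proposition}\label{Even}
Let $P$ be an abelian $2$-group of rank at most $2$ and let $K$ act trivially on $P/2P$. Then every $K$-solution $\mu$ supported on a coset $x+2P\ne2P$ is trivial.
\end{proposition}

\begin{proof}
By Remarks~\ref{Rems} we may assume $P=(\Z/2^k)^2$. Lemma~\ref{Eight} covers $k\le2$. Let $k\ge3$. By induction, $\mu$ is non-negative on cosets of $\Omega$.

Use the notation of Lemma~\ref{Descent} and its proof. Let $X'$ be one of the two cosets of $2P'$ outside $2P/Z$, and take a coset of $C/Z$ which meets $X'$. If $C\not\le2P$, it meets the support of $\mu'$ only inside $X'$. If $C\le2P$, its intersection with $X'$ is a union of cosets of $\Omega/Z$. So the restriction of $\mu'$ to $X'$, multiplied by the number of conjugates of $X'$, is a solution for the stabilizer of $X'$. This stabilizer acts trivially on $P'/2P'$. By induction, $\mu$ is non-negative on cosets of $Z$.

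If $W\ne Z$ has order $2$, then $(\GEN x+2P)/W\cong\Z/2^k\times\Z/2^{k-2}$. By Lemma~\ref{Core}, $\mu$ is non-negative on cosets of $W$. Now apply Lemma~\ref{Eight} with $B=\Omega$.
\end{proof}

\begin{proposition}\label{EvenList}
The groups in parts (3) and (4) of Theorem~\ref{Main} have no exceptional solutions, and hence are admissible.
\end{proposition}

\begin{proof}
Let $P=\Z/2^a\times\Z/2^b$ with $a\ge b+2$. Embed it in $P^*=\Z/2^a\times\Z/2^{b+1}$ by doubling the second coordinate. An automorphism $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ of $P$ has $4\mid\beta$. It extends to $\left(\begin{smallmatrix}\alpha&\beta/2\\2\gamma&\delta\end{smallmatrix}\right)$, which is trivial on each $2^jP^*/2^{j+1}P^*$. So every non-zero $\Aut(P)$-orbit lies in a non-zero coset of $2^{j+1}P^*$ in some $2^jP^*$, and Proposition~\ref{Even} applies.

Lemma~\ref{Eight} covers the groups of order $8$. Let $P=C_{2^a}\times C_2\times C_2$ with $a\ge2$. A maximal subgroup of $\Omega$ either contains $2^{a-1}P$ or has cyclic quotient in $P$. So all solutions on $P$ are trivial, by induction on $a$ and Lemma~\ref{Eight} with $B=\Omega$.

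Finally let $P=C_8\times C_4$ and $4P=\GEN z$. The only $\Aut(P)$-orbit with more than $8$ points consists of the $16$ elements of order $8$. Let $\mu$ be supported on it, and suppose that $\mu(O)<0$ for a $K$-orbit $O$. Lemma~\ref{Eight} for $P/\GEN z$ gives $\mu(y)+\mu(y+z)\ge0$, and $y+z=5y$ on the support.

Assume first that $K$ contains one of the scalars $3$ and $7$. Then $|\sum\mu(y)\lambda(y)|^2\le1/2$ for the $16$ characters with $\lambda(z)=-1$. By Parseval's identity, $\sum_y(\mu(y)-\mu(y+z))^2\le1$. But $O$ and $O+z$ contribute at least $8/|O|$ to this sum if $|O|<8$, and at least $18/8$ if $|O|=8$. This is a contradiction.

In general, averaging now shows that $\mu(O)+\mu(rO)\ge0$ for $r=3,5,7$. So the orbits $O,3O,5O,7O$ are distinct, and $\mu$ is at least $2$ on their union. This is impossible, since the solution on $P/\GEN z$ is trivial.
\end{proof}

\section{Constructing counterexamples}\label{SecCounter}

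\subsection{General construction}\label{General}

We prove Proposition~\ref{Criterion}(2). As in \cite{CW,EM}, we build local lattices from summands of permutation modules and then glue them. The treatment of reduced norms goes back to Jacobinski \cite{Jac}. Let $\mu$ be an exceptional $K$-solution, where $K\le S=\Aut(P)$, supported on the $S$-orbit $X$. Then $\mu(P)=1$ and $K\ne S$.

\emph{The group.} Fix an odd prime $r\ne q$. Let $F$ be a large finite field of characteristic $q$ with $|F|\equiv1\bmod r$. Let $T$ be the subgroup of index $r$ of $F^\times$ and $T'$ another coset of $T$. Put
$$I=S/K,\qquad Q=F^I,\qquad N=P\times Q,\qquad G=N\rtimes(T^I\rtimes S).$$
Here $S$ acts naturally on $P$ and permutes the coordinates, while $T^I$ centralizes $P$ and multiplies the coordinates of $Q$. For $i\in I$, let $Y_i$ be the set of $y\in Q$ with $y_i\in T'$ and $y_j\in T$ for $j\ne i$. Both $X$ and $Y=\bigcup Y_i$ are classes of $G$. Define $\tilde\mu$ on $N$ by
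$$\tilde\mu(x,y)=\mu(\sigma^{-1}x)/|Y|\ \text{ if }y\in Y_{\sigma K},\qquad\tilde\mu(x,y)=0\ \text{ if }y\notin Y.$$
This function is $G$-invariant and supported in $X\times Y$. For $y\in Y_K$ its sum over the class of $(x,y)$ is $\mu(Kx)$. Let $g_j$ run over representatives of the classes in the support, and put $\varepsilon_j=\tilde\mu(g_j^G)$. These are integers with sum $1$, and one of them is negative.

For all hyperplanes $C$ of $P$ and $D$ of $Q$ we have
\begin{equation}\label{Both}
\tilde\mu(C\times\{y\})\ge0\quad(y\in Q),\qquad\tilde\mu(\{x\}\times D)>0\quad(x\in X).
\end{equation}
The first inequality is (II). For the second, the absolute value of Gauss sums shows that every non-trivial character of $Q$ has average $O(|F|^{-1/2})$ on $Y_i$. So $|D\cap Y_i|/|Y_i|=|D|/|Q|+O(|F|^{-1/2})$, where $|D|/|Q|$ is $1$ or $1/q$. The average of $\mu(\sigma^{-1}x)$ over $S$ is $1/|X|$, so the inequality holds once $F$ is large. It follows that $\tilde\mu$ is non-negative on all hyperplanes of $N$, and positive on those which contain some $g_j$.

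\emph{The modules.} Let $U=\GEN c$ be cyclic of order $|g_j|$, which does not depend on $j$. Put $\Lambda=\Z G$ and $A=\Q G$. Let $M_j$ be the right module $\Lambda$, with $c$ acting as left multiplication by $g_j$. This is the permutation module of $U\times G$ on the cosets of $[g_j]=\GEN{(c,g_j)}$. Put $M^\pm=\bigoplus_{\pm\varepsilon_j>0}M_j^{|\varepsilon_j|}$ and $V^\pm=\Q M^\pm$. As $\Lambda$-modules, $M^+=\Lambda^{n+1}$ and $M^-=\Lambda^n$ for some $n$.

Let $E$ be a simple complex $(U\times G)$-module. Its multiplicity in $V^+$ minus its multiplicity in $V^-$ is $\sum_{g\in N}\tilde\mu(g)\dim E^{[g]}$. Decomposing $E$ into linear characters of $U\times N$ writes this as a sum of values of $\tilde\mu$ on hyperplanes. If $E$ occurs in $V^-$, one of these hyperplanes contains some $g_j$. So there is an isomorphism $\varphi:V\oplus V^-\to V^+$, where $V$ contains every simple constituent of $V^-$. We may take $V=A$, with $c$ acting as left multiplication by a torsion unit $u_0$.

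Thus $u_0$, together with the $g_j$ occurring in $M^-$, forms a diagonal matrix conjugate in $\GL_{n+1}(A)$ to that formed by the $g_j$ occurring in $M^+$. Taking traces shows that $\varepsilon_{g_j}(u_0)=\varepsilon_j$. Also $u_0$ maps to $1$ in $\Q(G/N)$. Each of $P$ and $Q$ is inverted by an element of $G$ of order at most $2$. So in a simple component of $A$ which is a division algebra, $N$ maps into $\{\pm1\}$ and all $g_j$ have the same image. Hence $u_0$ is central in such components.

Let $\ell$ be a prime, and denote $\ell$-adic completions by a subscript. We claim that $M^-_\ell$ is a direct summand of $M^+_\ell$. We may choose all $g_j$ with the same $\ell$-part $w$. Let $H$ be the quotient of $U\times C_G(w)$ by the common Sylow $\ell$-subgroup of the $[g_j]$, which is central. Then $(M_j)_\ell$ is obtained by inflation and induction from the permutation module of $H$ on the cosets of the image of $[g_j]$. This module is projective. It contains the projective cover of a simple $\F_\ell H$-module $E$ with multiplicity $\dim E^{[g_j]}/\dim\End(E)$. Now
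$$\sum_j\varepsilon_j\dim E^{[g_j]}=|w^G|\sum_{y\in N_{\ell'}}\tilde\mu(wy)\dim E^{[wy]}.$$
Over $\overline{\F}_\ell$, the module $E$ is a sum of linear characters of $U_{\ell'}\times N_{\ell'}$. So the last sum is a sum of terms $\tilde\mu(wC)$ with $C$ a hyperplane of $N_{\ell'}$. These are non-negative by \eqref{Both}, and the claim follows.

\emph{The unit.} By the claim, there are a $(U\times G)$-lattice $L_\ell$ in $V_\ell$ and a module automorphism $\beta_\ell$ of $V_\ell\oplus V_\ell^-$ with $\varphi\beta_\ell(L_\ell\oplus M_\ell^-)=M_\ell^+$. For almost all $\ell$ we take $L_\ell=\Lambda_\ell$ and $\beta_\ell=1$. Since $V_\ell$ contains every constituent of $V_\ell^-$, Gaussian elimination writes $\beta_\ell$ as a product of unipotent automorphisms times $\diag(\gamma_\ell,1)$. Replacing $L_\ell$ by $\gamma_\ell L_\ell$, we may assume that $\beta_\ell$ has reduced norm $1$ in $M_{n+1}(A_\ell)$.

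By the Krull--Schmidt Theorem, $L_\ell=\alpha_\ell\Lambda_\ell$ with $\alpha_\ell\in A_\ell^\times$. Then $\alpha_\ell^{-1}u_0\alpha_\ell\in\Lambda_\ell$ and $\varphi\beta_\ell\diag(\alpha_\ell,1)\in\GL_{n+1}(\Lambda_\ell)$. The rings $A$ and $\Lambda_\ell$ are semilocal. So $\nr(\varphi)=\nr(a)$ for some $a\in A^\times$, and $\nr(a\alpha_\ell w_\ell)=1$ for some $w_\ell\in\Lambda_\ell^\times$. Replacing $u_0$ by $au_0a^{-1}$ and $\alpha_\ell$ by $a\alpha_\ell w_\ell$, we may assume that the id\`ele $(\alpha_\ell)$ has reduced norm $1$.

In the division algebra components we may replace $\alpha_\ell$ by $1$, as $u_0$ is central there. In the other components, the elements of reduced norm $1$ are dense in the finite id\`eles of reduced norm $1$, by strong approximation \cite[Theorem~7.12]{PR}. So there is $b\in A^\times$ with $b\in\alpha_\ell\Lambda_\ell^\times$ for all $\ell$. Then $b^{-1}u_0b$ lies in every $\Lambda_\ell$. It is thus a torsion element of $\V(\Z G,N)$ with a negative partial augmentation.\qed

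\subsection{Concrete counterexamples}

Write $P=\GEN{e_1}\oplus\dots\oplus\GEN{e_r}$ with $|e_j|=p^{a_j}$ and $a_1\ge\dots\ge a_r\ge1$. The elements of maximal order form one $\Aut(P)$-orbit. We identify $\Omega$ with $\F_p^r$ through the basis $p^{a_j-1}e_j$. An invertible upper triangular matrix $(t_{ij})$ extends to $P$ by $e_j\mapsto\sum_{i\le j}t_{ij}p^{a_i-a_j}e_i$. So the elements of $\Omega$ with non-zero last coordinate lie in one $\Aut(P)$-orbit.

For distinct $K$-orbits $O_0,O_1,O_2$, let $[O_0,O_1,O_2]$ be the function with values $1/|O_0|$, $1/|O_1|$ and $-1/|O_2|$ on them, and $0$ elsewhere. A hyperplane which meets $O_1$ and $O_2$ in the same proportion needs no checking. In particular, if $O_2=O_1+z$ then only characters non-trivial on $z$ matter. Each example below exhibits an exceptional solution.

\begin{example}[$p\ge7$ and $r=2$]\label{Large}
Let $\chi$ be the Legendre symbol. Let $H\le\F_p^\times$, and let $f:\F_p^\times\to\Z$ be a non-zero $H$-invariant function with $\sum f=\sum\chi f=0$. Put $K=\{\diag(s,t):st\in H\}$. For $x,y\in\F_p^\times$ define
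$$\mu(0,y)=\frac1{p-1},\qquad\mu(x,y)=\frac{f(xy)}{(p-1)|H|},$$
and let $\mu$ vanish elsewhere. The terms involving $f$ cancel on lines through $0$ and on lines parallel to an axis. The line $x/s+y/t=1$ gives, with $w=st/4$, the condition
$$R(w)=\sum_{x\ne0,1}f(4wx(1-x))=\sum_{c\ne0}\chi(1-c)f(wc)\ge-|H|.$$

If $p\equiv1\bmod4$, let $\psi$ be a character of order $4$, $H=\ker\psi$ and $f=\re\psi$. The Jacobi sum $J(\psi,\psi)$ has absolute value $\sqrt p$. So $|R(w)|\le\lfloor\sqrt p\rfloor\le(p-1)/4$, as $p\ge13$.

If $p\equiv3\bmod4$, let $H=\{\pm1\}$ and $f(c)=\frac12(\chi^+(1-c)+\chi^+(1+c))$, where $\chi^+(0)=1$ and $\chi^+=\chi$ elsewhere. Then $\sum f=0$, and $\sum\chi f=0$ because $f$ is even. We have
$$\sum_{c\ne0}\chi(1-c)\chi^+(1-wc)=\chi(1-1/w)-\chi(w)-1+p\delta_{w,1}.$$
Averaging over $\pm w$ gives $R(w)\ge-2$. It also gives $R(1)\ge(p-3)/2>0$, so $f\ne0$.
\end{example}

\begin{example}[$p=5$ and $r=3$]\label{Five}
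Let $K$ consist of the diagonal matrices with square determinant. Let $O_0=\{(0,0,w):w\ne0\}$, and let $O_1$ and $O_2$ be given by $\chi(xyw)=1$ and $\chi(xyw)=-1$. The sum of $\chi(xyw)$ over a plane $ax+by+cw=t$ is $0$ if $abct=0$ and $\pm5$ otherwise. In the second case the plane meets $O_0$, and $1/4>5/32$. So $[O_0,O_1,O_2]$ is exceptional.
\end{example}

\begin{example}[$p=3$ and $r=3$, or $p=2$ and $r=4$]\label{Unipotent}
For $p=3$ let $K$ be generated by $(x,y,w)\mapsto(x+2y+w,y+w,w)$, and take
$$O_0=\{(s,1,0)\},\qquad O_1=\{(s^2,s,1)\},\qquad O_2=O_1-(1,0,0),$$
with $s\in\F_3$. A form $x+\beta y+\gamma w$ takes suitable consecutive values with multiplicities $(1,1,1)$, $(1,2,0)$ and $(2,0,1)$ on these orbits.

For $p=2$ let $K$ be generated by the maps which send $(x,y,y',w)$ to $(x+y',y+w,y',w)$ and to $(x+y,y,y'+w,w)$, and take
$$O_0=\{(s,1,0,0)\},\qquad O_1=\{(ss',s,s',1)\},\qquad O_2=O_1+(1,0,0,0),$$
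with $s,s'\in\F_2$. A hyperplane whose equation involves $x$ contains one point of $O_0$, and one or three points of each of $O_1$ and $O_2$.

In both cases $[O_0,O_1,O_2]$ is a solution. It is exceptional if $P=\Omega$. Otherwise the extensions of these maps fix $e_1$, and the translate of the solution by $e_1$ is exceptional.
\end{example}

\begin{example}[$p=2$, $r=3$, $a_1\ge3$ and $a_2\ge2$]\label{RankThree}
Let $(x,y,w)\in\Z/4\times\Z/4\times\Z/2$ stand for the element $e_1+2^{a_1-2}xe_1+2^{a_2-2}ye_2+2^{a_3-1}we_3$, which has maximal order. Let $K$ be generated by the automorphisms which send $(e_1,e_2,e_3)$ to
$$(e_1+2^{a_3-1}e_3,\ e_2+2^{a_1-a_2}e_1,\ e_3+2^{a_1-a_3}e_1)\quad\text{and}\quad(e_1+2^{a_2-1}e_2,\ e_2,\ e_3+2^{a_1-a_3}e_1).$$
They map $(x,y,w)$ to $(x+y+2w,y,w+1)$ and $(x+2w,y+2,w)$. Let $O_0$ consist of the eight points with $x$ and $y$ even, and let
$$O_1=\{(0,1,0),(0,3,0),(1,1,1),(3,3,1)\},\qquad O_2=O_1+(2,0,0).$$
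On each of $O_1$ and $O_2$, a form $x+\beta y+2\gamma w$ takes both odd values once and one even value twice. On $O_0$ it takes each even value four times. So $[O_0,O_1,O_2]$ is exceptional.
\end{example}

\begin{example}[$C_4\times C_4$]\label{Four}
Let $K$ be generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,y+2x)$. Take $O_0=\{(\pm1,\pm1)\}$, $O_1=\{(1,0),(1,2),(0,1),(2,1)\}$ and $O_2=-O_1$. A hyperplane $ax+by=t$ meets $O_1$ and $O_2$ equally often, unless $t$ and exactly one of $a,b$ are odd. In that case it contains two points of $O_0$ and at most two of $O_2$. So $[O_0,O_1,O_2]$ is exceptional.
\end{example}

\begin{example}[$C_{16}\times C_8$]
Let $P=\Z[\sqrt2]/(8\sqrt2)$ and $K=\GEN{-1,1+\sqrt2}$. The powers $x+y\sqrt2$ of $1+\sqrt2$ are
$$(x,y)=(1,0),\ (1,1),\ (3,2),\ (7,5),\ (1,4),\ (9,5),\ (3,6),\ (15,1).$$
So $|K|=16$, and each of the $64$ units is a scalar multiple of an element of $K$. We have $3K=5K+8$. The characters which are non-trivial on $8$ arise from the form $x$ by multiplication with units, so it suffices to check the hyperplanes $x=t$. For $t=\pm1,\pm3,\pm5,\pm7$ they contain $(4,2,0,2)$ points of $K$, $(2,2,4,0)$ points of $5K$ and $(0,4,2,2)$ points of $3K$. So $[K,5K,3K]$ is exceptional.
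\end{example}

\begin{example}[$C_9\times C_9$]
The Hurwitz order modulo $9$ is isomorphic to $M_2(\Z/9)$. Let $K$ be the group of the $24$ Hurwitz units. If $h\in K$ has order $3$ and $s\equiv1\bmod3$, then $\det(s-h)=s^2+s+1\equiv3\bmod9$. So no element of prime order of $K\times\{1,4,7\}$ fixes an element of order $9$. This group is therefore regular on the $72$ elements of order $9$, and likewise on the linear forms of order $9$.

The element $\epsilon=(1+2i+2j)/2$ has trace $1$ and determinant $0$. So $\epsilon y=\lambda(y)x$ for a form $\lambda$ and a point $x$, both of order $9$. For $h=h_0+h_1i+h_2j+h_3k$ we get $\lambda(hx)=\tr(\epsilon h)=h_0-2h_1-2h_2$. Hence on $O=Kx$ the form $\lambda$ takes each of $\pm1$ once and each of $\pm2,\pm4$ four times.

For a unit $t$, the hyperplane $\lambda=t$ thus meets $O,4O,7O$ in $1,4,4$ points in some order. Up to the action of $K$, the remaining hyperplanes are invariant under the scalar $4$. So $[O,4O,7O]$ is exceptional.
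\end{example}

\begin{example}[$C_{25}\times C_{25}$]\label{TwentyFive}
Let $P=(\Z/25)[\theta]$ with $\theta^2=-3$, and put $\re(x+y\theta)=x$. The unit group is $T\times(1+5P)$ with $T$ cyclic of order $24$. Let $K$ be generated by $T$ and $\theta\mapsto-\theta$. For $\xi,\eta\in\F_5$ with $\eta\ne0$, the orbit $O(\xi,\eta)$ of $1+15(\xi+\eta\theta)$ has $48$ points. Consider $[O(3,1),O(0,2),O(3,2)]$.

The last two orbits differ by a scalar congruent to $1$ modulo $5$. So, up to the action of $T$, we need only check the hyperplanes
$$\re((1+15s\theta)y)=1+15t\qquad(s,t\in\F_5).$$
The elements $\omega\in T$ with $\re\omega\equiv1\bmod5$ are $1$, $1\pm\theta/3$ and $16(1\pm\theta)$. The point $\omega(1+15(\xi+\eta\theta))$ lies on the hyperplane exactly when $t$ equals $\xi$, $\xi\mp(\eta+s)$ and $\xi+1\pm2(\eta+s)$ respectively. This gives Table~\ref{Counts}, which shows that the function is an exceptional solution.
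\end{example}

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
$s$&$O(3,1)$&$O(0,2)$&$O(3,2)$&signed sum\\\hline
$0$&$(0,2,4,2,2)$&$(4,0,4,2,0)$&$(4,2,0,4,0)$&$(0,0,8,0,2)$\\
$\pm1$&$(2,1,0,5,2)$&$(3,1,2,2,2)$&$(2,2,2,3,1)$&$(3,0,0,4,3)$\\
$\pm2$&$(2,2,2,3,1)$&$(4,3,0,1,2)$&$(0,1,2,4,3)$&$(6,4,0,0,0)$
\end{tabular}
\caption{\label{Counts}Numbers of points on the hyperplanes with $t=0,\dots,4$.}
\end{table}

\begin{proof}[Proof of Theorem~\ref{Main}]
The listed groups are admissible by \cite[Theorem~1.1]{Alg}, Corollary~\ref{OddCor} and Proposition~\ref{EvenList}. By Proposition~\ref{Criterion}(2), it remains to find an exceptional solution on every other non-cyclic abelian $p$-group $P$.

An exceptional solution on a subgroup whose automorphisms all extend to $P$ is also exceptional on $P$. This applies to direct factors, and to $p^jP$ when both $P$ and $p^jP$ have rank $2$. So Example~\ref{Large} covers $p\ge7$.

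Let $p\le5$. Examples~\ref{Four}--\ref{TwentyFive} cover $C_{p^a}\times C_{p^a}$ with $a\ge2$ and $C_{2^{b+1}}\times C_{2^b}$ with $b\ge3$. These are all the unlisted groups of rank $2$. Examples~\ref{Five} and \ref{Unipotent} cover rank at least $3$ for odd $p$ and rank at least $4$ for $p=2$. An unlisted $2$-group of rank $3$ has $a_2\ge2$. It either has $C_4\times C_4$ as a direct factor or is covered by Example~\ref{RankThree}.
\end{proof}

\begin{remark}
Theorem~\ref{Main} does not decide Sehgal's Problem for each individual abelian group $N$, because the group $Q$ of Subsection~\ref{General} has large rank. For instance, we do not determine the pairs of primes $p,q\ge7$ for which the problem has a positive solution for $C_{pq}\times C_{pq}$.
\end{remark}

\end{document}
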